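# Averaging of arbitrary order for Filippov systems without the crossing hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The averaging theorem of Llibre, Novaes and Teixeira and its higher-order successors require orbits to cross the switching set. We develop higher-order averaging in the presence of tangencies, sliding and non-uniqueness. For contacts of order at most $m$, the $k$-th approximation has error $O(\varepsilon^{1/m+\dots+1/m^k})$, and this exponent is optimal for all $k$ and $m$. For $m\ge2$, in general no function of the initial value achieves an error $o(\varepsilon^{1/(m-1)})$. At generic quadratic tangencies we overcome this barrier by adding one variable per tangency. This gives averaged functions of every order and an exact count of periodic solutions, sliding ones included.

## 1. Setting and previous results

Let $D\subset\mathbb R^n$ be open. Let $h_1,\dots,h_N:\mathbb R\times D\to\mathbb R$ and $F^\sigma:\mathbb R\times D\times(-\varepsilon_0,\varepsilon_0)\to\mathbb R^n$, for $\sigma\in\{+,-\}^N$, be continuous and $T$-periodic in $t$. Put $F=F^{\sigma(t,x)}$, where $\sigma_i(t,x)=+$ exactly when $h_i(t,x)\ge0$. We study

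$$x'=\varepsilon F(t,x,\varepsilon),\qquad\text{with}\quad f(z)=\int_0^TF(t,z,0)\,dt. \tag{1}$$

We take $\varepsilon>0$. For negative $\varepsilon$, replace $F$ by $-F(t,x,-\varepsilon)$.

A *solution* is a Filippov solution [F]: an absolutely continuous function satisfying $x'\in\varepsilon\mathcal F(t,x,\varepsilon)$ almost everywhere, where

$$\mathcal F(t,x,\varepsilon)=\bigcap_{r>0}\ \bigcap_{|Z|=0}\overline{\operatorname{conv}}\,F(t,B_r(x)\setminus Z,\varepsilon).$$

*Periodic* means $T$-periodic, $\Sigma=\bigcup_i h_i^{-1}(0)$, and $\deg(g,V)$ is the Brouwer degree at $0$.

For $N=1$ and Lipschitz data, Llibre, Novaes and Teixeira [LNT] proved that an isolated zero of $f$ of nonzero index generates a periodic solution, provided orbits meet $\Sigma$ only at crossing points. The main related results are the following.

* **Higher order with crossing.** Second order was treated in [LMN, BBLN], and every order for fixed switching times in [LNR]. The strongest result I know is that of Andrade, Cespedes, Cruz and Novaes [ACCN]. It gives Melnikov functions of every order when $\Sigma$ is a union of disjoint smooth graphs $t=\theta_i(x)$. This assumption excludes tangencies, sliding and intersecting switching surfaces.
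* **Right-hand sides continuous in $x$.** Higher-order results appear in [NS] and, for a class of Lipschitz systems, in [AES].
* **First order without crossing.** Degree methods for differential inclusions [Fe, KN] give first-order existence results without a crossing hypothesis.
* **Sliding bifurcations.** Their normal forms [BKN] treat one bifurcation at a time, for a jump of fixed size. In (1) the jump tends to zero, and three such bifurcations merge as $\varepsilon\to0$.

The new results are Theorem A(b)–(d) and Theorems B and C. I claim no novelty for Theorem A(a).

## 2. Results

### Contacts of arbitrary order

Fix a compact set $D_0\subset D$. For $z\in D_0$ and small $\varepsilon$, define by quadratures

$$x^{[0]}=z,\qquad x^{[k+1]}(t)=z+\varepsilon\int_0^tF(s,x^{[k]}(s),\varepsilon)\,ds,\qquad \Delta_k(z,\varepsilon)=\frac{x^{[k]}(T)-z}{\varepsilon}.$$

Consider the condition

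**(T$_m$)** Each $h_i$ is $C^m$, and at each of its zeros $\partial_t^jh_i\neq0$ for some $1\le j\le m$.

It places no restriction on the vector fields or on the intersections of the surfaces. Put $\gamma_0=0$ and $\gamma_k=m^{-1}+\dots+m^{-k}$. In Theorem A, $V$ denotes an open set with $\overline V\subset D_0$.

**Theorem A.**

**(a)** Suppose that each $h_i(\cdot,z)$, $z\in D_0$, has a null zero set. Then $f$ is continuous on $D_0$. If $0\notin f(\partial V)$ and $\deg(f,V)\ne0$, then for small $\varepsilon$ a periodic solution starts in $V$, and its distance to $f^{-1}(0)\cap V$ tends to $0$.

**(b)** Suppose that (T$_m$) holds and that the $F^\sigma$ are locally Lipschitz in $x$. For every $k\geq1$ there is $C_k$ such that, for small $\varepsilon$, *every* solution with $x(0)=z\in D_0$ satisfies

$$\left|\frac{x(T)-z}{\varepsilon}-\Delta_k(z,\varepsilon)\right|\le C_k\varepsilon^{\gamma_k}. \tag{2}$$

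Moreover, a periodic solution starts in $V$ whenever some continuous $g:\overline V\to\mathbb R^n$ satisfies

$$|g|>|g-\Delta_k|+C_k\varepsilon^{\gamma_k}\ \text{ on }\partial V,\qquad \deg(g,V)\ne0.$$

Both $g$ and $V$ may depend on $\varepsilon$.

**(c)** The exponent is optimal in both assertions of (b). For all $m,k\ge1$ there is a system with $N=1$ and $C^\infty$ data, satisfying (T$_m$) and with $\Delta_k$ continuous, that has the following property. For some $c_0>0$ and all small $\varepsilon$, there is an open set $V_\varepsilon$ in which no periodic solution starts, although $\deg(\Delta_k,V_\varepsilon)=\pm1$ and $|\Delta_k|=c_0\varepsilon^{\gamma_k}$ on $\partial V_\varepsilon$.

**(d)** For each $m\ge2$ there is a scalar system with analytic data, satisfying (T$_m$), that has two solutions with the same initial value whose quotients $(x(T)-x(0))/\varepsilon$ differ by at least $c_0\varepsilon^{1/(m-1)}$.

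Part (a) contains Theorems A and B of [LNT], whose hypotheses make the zeros of $h(\cdot,z)$ isolated (see Remark 1 there). For $m=1$ we have $\gamma_k=k$, so (b) gives every order, even with intersecting surfaces. For $m\ge2$ we have $\gamma_k\uparrow1/(m-1)$. By (d), going beyond this limit in general requires more variables than $z$.

### All orders at quadratic tangencies

Now let $N=1$, and let $h$ and $F^\pm$ be $C^\infty$. Fix $a\in D$ and assume:

**(G)** Each zero $t$ of $h(\cdot,a)$ is either simple, or double with $\partial_xh\cdot(F^+-F^-)\ne0$ at $(t,a,0)$.

Violating (G) imposes three equations on $(t,a)$. Thus for $n=1$, the case of planar limit cycles, generic data satisfy (G) at every $a$.

Choose the time origin so that $h(0,a)\ne0$. Let $0<t_1<\dots<t_p<T$ be the double zeros. Choose signs $\sigma_j$ so that $\kappa_j=-\sigma_j\partial_t^2h(t_j,a)>0$. Evaluating at $(t_j,a,0)$, set

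$$\nu_j=\sigma_j\partial_xh,\qquad v_j=\sigma_j(F^+-F^-),\qquad \theta_j=2|\nu_j\cdot v_j|/\kappa_j .$$

Near $(t_j,a)$ there is sliding for every small $\varepsilon>0$. It is attracting if $\nu_j\cdot v_j<0$ and repelling otherwise.

**Theorem B.** Assume (G). There are an open ball $U$ centred at $a$, numbers $\rho,\varepsilon_1>0$, and a continuous map

$$G:\overline\Omega\times[0,\varepsilon_1]\to\mathbb R^{n+p},\qquad\Omega=U\times(-\rho,2+\rho)^p,$$

which is $C^\infty$, up to and including $\varepsilon=0$, on each closed cell cut out by the hyperplanes $s_j\in\{0,1,2\}$. It has the following properties.

**(a)** For $0<\varepsilon\le\varepsilon_1$, the zeros $(z,s)\in\Omega$ of $G(\cdot,\varepsilon)$ correspond bijectively to the periodic solutions with $x(0)=z\in U$. Near $t_j$, the solution misses $\Sigma$ if $s_j<0$, has a sliding segment if $0<s_j<2$, and crosses $\Sigma$ twice if $s_j>2$.

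**(b)** The *averaged functions* $G_i=\frac1{i!}\partial_\varepsilon^iG|_{\varepsilon=0}$ are continuous on $\overline\Omega$. Put $G^{[k]}=\sum_{i=0}^k\varepsilon^iG_i$. For every $k$ there is $C_k$ such that, if $V\subset\Omega$ is open and

$$|G^{[k]}|>C_k\varepsilon^{k+1}\ \text{ on }\partial V,\qquad\deg(G^{[k]},V)\ne0,$$

then (1) has a periodic solution with $(z,s)\in V$.

**(c)** Suppose that $h$ and $F^\pm$ are analytic. Then the number of isolated zeros of $G(\cdot,\varepsilon)$ in $\Omega$ is bounded independently of $\varepsilon$. There is a single $k$ such that, for small $\varepsilon$, every isolated zero of nonzero index is detected by (b) at order $k$, with $V$ a ball containing no other zero.

The map $G$ is built in Sections 4 and 5 from smooth flows that are trivial at $\varepsilon=0$. Hence the $G_i$ are obtained by quadratures and implicit differentiation. For $p=0$ they are the Melnikov functions of [ACCN].

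### An explicit second-order count

Suppose also that $f(a)=0$. Put $Y(t)=\int_0^tF(s,a,0)\,ds$. In the following formulas the data are evaluated at $(t,a,0)$, and the sums run over the *simple* zeros of $h(\cdot,a)$ in $(0,T)$:

$$J=\int_0^T\partial_xF\,dt+\sum\frac{(F^+-F^-)(\partial_xh)^{\mathsf T}}{|\partial_th|},$$

$$b_0=\int_0^T(\partial_\varepsilon F+\partial_xF\,Y)\,dt+\sum\frac{(F^+-F^-)(\partial_xh\cdot Y)}{|\partial_th|},\qquad b_j=\nu_j\cdot Y(t_j).$$

Write $b=(b_0,\dots,b_p)$ and $\mu^\pm=\max(\pm\mu,0)$. Define on $\mathbb R^n\times\mathbb R^p$

$$L(w,\mu)=\Big(Jw+\sum_j\mu_j^+v_j,\ \ (\nu_j\cdot w+\mu_j^-)_{j=1}^p\Big).$$

The equation $L+b=0$ is a mixed linear complementarity problem. Call a root *regular* if all $\mu_j\ne0$ and $DL$ is invertible there.

**Theorem C.** Assume (G) and $f(a)=0$. The following hold for a small neighbourhood $U'$ of $a$ and all small $\varepsilon$.

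**(a)** Suppose that $L$ vanishes only at $0$ and that all roots of $L+b$ are regular. Then the periodic solutions starting in $U'$ correspond bijectively to these roots $(w,\mu)$, with $x(0)=a+\varepsilon w+O(\varepsilon^2)$. Near $t_j$, the solution misses $\Sigma$ if $\mu_j<0$, slides if $0<\mu_j<\theta_j$, and crosses twice if $\mu_j>\theta_j$.

**(b)** If $L$ is bijective, exactly one periodic solution starts in $U'$.

**Example.** Consider the planar system

$$(x_1,x_2)'=(-x_2,x_1)+\varepsilon\big(x_1^2+x_2^2-1+\varepsilon\alpha-\mathbf 1_{\{x_1\ge1\}}\big)(x_1,x_2).$$

In polar coordinates it has the form (1), with $h=r\cos t-1$ and the period starting at $t=-\pi$. Its first averaged function is

$$f(r)=2\pi r(r^2-1)-2r\arccos\big(\min(1,1/r)\big).$$

This function does not depend on $\alpha$ and is negative on both sides of its zero $a=1$. So the index is $0$, and first-order degree theory gives no conclusion. The results of [BBLN, ACCN] do not apply, because of the tangency.

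Here $\kappa_1=\nu_1=1$, $v_1=-1$ and $\theta_1=2$. The equation $L+b=0$ reads

$$4\pi w+2\pi\alpha-\mu^+=0,\qquad w+\mu^-=0.$$

It has no root for $\alpha<0$. For $\alpha>0$ its roots have $\mu=-\alpha/2$ and $\mu=2\pi\alpha$. Hence, near the unit circle, there is no $2\pi$-periodic orbit if $\alpha<0$, and there are exactly two if $\alpha>0$. One of them misses the line $x_1=1$. The other slides if $\alpha<1/\pi$ and crosses if $\alpha>1/\pi$.

Theorems B and C do not cover tangencies violating (G). For those, only Theorem A is proved here.

## 3. Proof of Theorem A

Let $M$ bound all $|F^\sigma|$ for $x$ in a compact neighbourhood of $D_0$ and $0\le\varepsilon\le\varepsilon_0/2$. For small $\varepsilon$, curves on $[0,T]$ that start in $D_0$ and have speed at most $M\varepsilon$ stay in the interior of this neighbourhood. This applies to all solutions and all iterates.

**Lemma 1.** Fix a small $\varepsilon$. Let $g:\overline V\to\mathbb R^n$ be continuous. Suppose that every solution with $x(0)=z\in\partial V$ satisfies

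$$|(x(T)-z)/\varepsilon-g(z)|<|g(z)|, \tag{3}$$

and that $\deg(g,V)\neq0$. Then a periodic solution starts in $V$.

*Proof.* Let $F_\delta$ be the convolution of $F$ in $x$ with a smooth probability density supported in $B_\delta(0)$. It is measurable in $t$, Lipschitz in $x$ and bounded by $M$. So $x'=\varepsilon F_\delta$ has a continuous time-$T$ map $\Pi_\delta$ on $\overline V$.

By Arzelà–Ascoli, any sequence of solutions $x_\delta$ of these equations, starting in $\overline V$ and with $\delta\to0$, has a uniformly convergent subsequence. Its limit $x$ solves (1). Indeed, for every vector $e$,

$$\limsup e\cdot F_\delta(t,x_\delta(t),\varepsilon)\le\max e\cdot\mathcal F(t,x(t),\varepsilon).$$

Fatou's lemma on subintervals gives $e\cdot x'\le\varepsilon\max e\cdot\mathcal F$ almost everywhere. Using a countable dense set of vectors $e$, we get $x'\in\varepsilon\mathcal F$.

This compactness shows that, for small $\delta$, (3) holds with $\Pi_\delta(z)$ in place of $x(T)$. By linear homotopy, $\deg(\Pi_\delta-\mathrm{id},V)=\deg(g,V)\ne0$, so $\Pi_\delta$ has a fixed point. A limit of the corresponding solutions is a periodic solution of (1) starting in $\overline V$. By (3), it does not start on $\partial V$. ∎

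**Proof of (a).** Let $x_l$ be solutions for parameters $\varepsilon_l\to0$, with $x_l(0)=z_l\to z$ in $D_0$. For almost every $t$ we have $(t,z)\notin\Sigma$, and both $F(t,z_l,0)$ and $x_l'(t)/\varepsilon_l$ tend to $F(t,z,0)$. By dominated convergence, $f$ is continuous and $(x(T)-x(0))/\varepsilon-f(x(0))\to0$ uniformly over solutions starting in $D_0$. Apply Lemma 1 with $g=f$. The resulting periodic solutions satisfy $f(x(0))\to0$. ∎

We use the classical sublevel estimate [CCW]: if $|g^{(l)}|\ge c_0$ on an interval, with $l\geq1$, then $\{|g|\le R\}$ has measure at most $C_l(R/c_0)^{1/l}$ there. It does not apply directly along a solution, which is only Lipschitz and may remain in $\Sigma$. The next lemma shows that it survives above a threshold.

**Lemma 2.** Assume (T$_m$). There is $C$ such that the following holds for small $\varepsilon$. If $x$ is a Lipschitz curve with $x(0)=z\in D_0$ and $|x'|\le M\varepsilon$, and if $\delta>0$ satisfies $\delta^{1-1/m}\ge\varepsilon$, then

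$$\big|\{t\in[0,T]:|h_i(t,x(t))|\le\delta\}\big|\le C\delta^{1/m}.$$

*Proof.* Write $h=h_i$. By compactness and uniform continuity, there are $c_0,r>0$ and a finite partition of $[0,T]$ into intervals with this property: for each $z\in D_0$ and each interval $I$, some $0\le j\le m$ satisfies $|\partial_t^jh|\ge c_0$ on $I\times B_r(z)$. We may assume $\delta<\min(c_0,1)$, and we work on one interval $I$.

If $j=0$, the set is empty. If $j=1$, then $h(t,x(t))$ is monotone with slope at least $c_0/2$ in modulus, so the measure is at most $4\delta/c_0$.

If $j\ge2$, put $g(t)=\partial_th(t,z)$. Since $h$ is $C^2$,

$$\Big|\frac d{dt}h(t,x(t))-g(t)\Big|\le C'\varepsilon\quad\text{almost everywhere}.$$

Take $R=2C'\delta^{1-1/m}\ge2C'\varepsilon$. The set $\{|g|\le R\}$ has measure $O(R^{1/(j-1)})=O(\delta^{1/m})$. By Rolle's theorem, $\{|g|>R\}$ has at most $2j-1$ components. On each of them $h(t,x(t))$ is monotone with slope at least $R/2$ in modulus. So each contributes at most $4\delta/R=O(\delta^{1/m})$. ∎

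**Proof of (b).** Let $e_k=\max_{[0,T]}|x-x^{[k]}|$. We show by induction that $e_k\le C_k\varepsilon^{1+\gamma_k}$, starting from $e_0\le MT\varepsilon$.

Let $L_0$ be a Lipschitz constant in $x$ for all $h_i$ and $F^\sigma$ on the fixed neighbourhood. Put $\delta=(1+L_0C_k)\varepsilon^{1+\gamma_k}$. Since $(1+\gamma_k)(1-1/m)\le1$, Lemma 2 applies.

At times when all $|h_i(t,x(t))|>\delta$, each $h_i$ has the same strict sign at $x(t)$ and at $x^{[k]}(t)$. At almost all such times, $|x'-(x^{[k+1]})'|\le\varepsilon L_0e_k$. At other times this difference is at most $2M\varepsilon$. Therefore

$$e_{k+1}\le\varepsilon\big(L_0Te_k+2MNC\delta^{1/m}\big)=O\big(\varepsilon^{1+(1+\gamma_k)/m}\big)=O(\varepsilon^{1+\gamma_{k+1}}).$$

This proves (2), and Lemma 1 gives the existence statement. ∎

**Proof of (c).** Take $n=k+1$ and $T=2k+4$, and let $\mathbf e_j$ be the coordinate vectors. Let $q\ge0$ be smooth, even and supported in $(-\frac14,\frac14)$, with $q(0)>0$ and $\int q=1$. Call the time interval $|t-i|\le\frac14$ *step $i$*.

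Put $h=\nu(t)\cdot x-\sin^m\pi t$. Here $\nu$ is a smooth $T$-periodic unit vector, constant on each step, and equal to $\mathbf e_j$ on steps $j+1$ and $2k+1-j$ for $1\le j\le k$. Condition (T$_m$) holds on a small ball $D$ about $0$. Let $D_0$ be a smaller concentric closed ball.

Let $\omega=0$ for even $m$ and $\omega=\frac12$ for odd $m$. On step $i$, for $1\le i\le2k+2$, put $F=q(t-i)E_i$, where

$$E_1=\mathbf e_1,\qquad E_{j+1}=(\mathbf 1_{\{h\ge0\}}-\omega)\mathbf e_{j+1}\quad(1\le j\le k),$$

$$E_{2k+2-i}=-E_i\quad(1\le i\le k),\qquad E_{2k+2}=-x.$$

Put $F=0$ during the rest of the period. The function

$$\psi(y)=\int q(t)\big(\mathbf 1_{\{y\ge\sin^m\pi t\}}-\omega\big)\,dt$$

is continuous, with $\psi(0)=0$ and $\psi(y)\asymp y^{1/m}$ as $y\downarrow0$.

During each discontinuous step, the coordinate $x_j$ appearing in $h$ is constant, both for solutions and for iterates. So solutions are unique, the step adds $\pm\varepsilon\psi(x_j)$ to $x_{j+1}$, and $\Delta_k$ is continuous.

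Steps $k+2,\dots,2k+1$ undo steps $k,\dots,1$. The time-$T$ map is therefore

$$z\mapsto e^{-\varepsilon}\big(z+\varepsilon\Psi(z_1,\dots,z_k,\varepsilon)\mathbf e_{k+1}\big),$$

where $\Psi(0,\varepsilon)=\psi(\varepsilon\psi(\cdots\varepsilon\psi(\varepsilon)))\asymp\varepsilon^{\gamma_k}$, with $k$ occurrences of $\psi$. Its only fixed point is $z^*=\zeta\mathbf e_{k+1}$, where $\zeta=\varepsilon\Psi(0,\varepsilon)/(e^\varepsilon-1)\asymp\varepsilon^{\gamma_k}$.

Now start the iterates at $z^*$. Induction on $l$, using $\psi(0)=0$, shows that the $j$-th coordinate of $x^{[l]}$ vanishes during step $j+1$ whenever $l<j\le k$. So step $k+1$ makes no net contribution to $x^{[l]}$ for $l\le k$. The last coordinate of $\Delta_k(z^*,\varepsilon)$ thus comes from the final step alone, and equals $-\zeta(1+O(\varepsilon))$. Hence $|\Delta_k(z^*,\varepsilon)|\ge c_0\varepsilon^{\gamma_k}$, although the true displacement is zero. This shows that (2) is sharp.

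By (2) and the proof of (a), $\Delta_k$ converges uniformly to $f(z)=-z+\psi(z_k)\mathbf e_{k+1}$, a homeomorphism fixing $0$. By excision, the set $V_\varepsilon=\{z\in\operatorname{int}D_0:|\Delta_k|<c_0\varepsilon^{\gamma_k}\}$ has the stated properties. ∎

**Proof of (d).** Take $x'=\varepsilon\mathbf 1_{\{x\ge\sin^mt\}}$ near $x=0$, with $T=2\pi$. Put $t_\varepsilon=(\varepsilon/m)^{1/(m-1)}$. Both $0$ and $\sin^mt$ are solutions on $[0,t_\varepsilon]$. Extend them to $[0,T]$. The right-hand side is nondecreasing in $x$, so their difference cannot decrease. At time $T$ it is at least $\sin^mt_\varepsilon\asymp\varepsilon^{m/(m-1)}$. ∎

## 4. Passage through a quadratic tangency

Assume (G). Choose small disjoint windows $I_j=[t_j-\eta,t_j+\eta]\subset(0,T)$, each containing no other zero of $h(\cdot,a)$. In $I_j$, call the field on $\{\sigma_jh<0\}$ *outer* and the other one *inner*. Fix $j$, and drop it from $I_j,\kappa_j,\nu_j,v_j,\theta_j$.

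As in the method of discontinuity mappings [BKN], we factor out the outer flow $\varphi_t$, normalised by $\varphi_{t_j}=\mathrm{id}$. Write $x=\varphi_t(\xi)$ and $H(t,\xi,\varepsilon)=\sigma_jh(t,\varphi_t(\xi))$. Since $\nu\neq0$, system (1) becomes

$$\xi'=\varepsilon uB(t,\xi,\varepsilon),\qquad
\begin{cases}u=0&\text{if }H<0,\\ u\in[0,1]&\text{if }H=0,\\ u=1&\text{if }H>0.\end{cases} \tag{4}$$

Here $B$ is smooth and equals $v$ at the *base point* $(t_j,a,0)$.

Call $y=\xi(t_j-\eta)$ and $y^+=\xi(t_j+\eta)$ the *entry* and *exit labels* of a solution. For $(y,\varepsilon)$ near $(a,0)$, the function $H(\cdot,y,\varepsilon)$ has a unique maximum $d(y,\varepsilon)$ on $I$, attained at a time $\tau(y,\varepsilon)$. Both $d$ and $\tau$ are smooth.

For $\varepsilon>0$ we also use the increasing change of variable

$$\lambda=\begin{cases}s,&s\le0,\\ \varepsilon\theta s^2/4,&0\le s\le2,\\ \varepsilon\theta+2(s-2),&s\ge2.\end{cases} \tag{5}$$

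**Lemma 3.** For small $\rho$, and then for $(y,\varepsilon)$ near $(a,0)$, there are continuous functions $K(y,s,\varepsilon)\in\mathbb R^n$ and $c(y,s,\varepsilon)\in\mathbb R$, defined for $s\in[-\rho,2+\rho]$. On each of the four closed cells cut out by $s=0,1,2$, they are restrictions of smooth functions, analytic if the data are. They satisfy:

1. For $\varepsilon>0$, the solutions of (4) on $I$ with entry label $y$ correspond bijectively to the roots $s$ of $c(y,s,\varepsilon)=0$. The exit label is $y+\varepsilon K(y,s,\varepsilon)$, and $s$ determines the type of the solution as in Theorem B(a). As $(y,\varepsilon)\to(a,0)$, the distance of the roots to $[0,2]$ tends to $0$.
2. For $s\le0$ we have $K=0$ and $c=d-s$.
3. For $\varepsilon>0$, in the variables $(y,\lambda)$ and in the interior of each cell,
$$\partial_yK=0,\qquad\partial_\lambda K=\mathbf 1_{\{\lambda>0\}}v,\qquad\partial_yc=\nu,\qquad\partial_\lambda c=-\mathbf 1_{\{\lambda<0\}},$$
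up to uniform errors $O(|y-a|+|\lambda|+\varepsilon)$.

*Proof.* Put

$$P=\partial_tH,\qquad\beta=\partial_\xi H\cdot B,\qquad Q=P+\varepsilon\beta,\qquad W_u=\partial_t+\varepsilon uB\cdot\partial_\xi.$$

First suppose $\nu\cdot v>0$. Then near the base point $\beta>0$, and both $W_uP$ and $W_uQ$ are at most $-\kappa/2$ for all $u\in[0,1]$. So along every solution with $\varepsilon>0$,

$$P\text{ and }Q\text{ strictly decrease},\qquad P\le H'=P+\varepsilon u\beta\le Q. \tag{6}$$

*The sliding arc.* The key is to use $u$, rather than time, as the parameter. Let $A=-W_u(P+\varepsilon u\beta)$, with $u$ held fixed in the differentiation. It equals $\kappa$ at the base point. For $0\le u\le1$, solve

$$\frac{dt}{du}=\frac{\varepsilon\beta}{A},\qquad\frac{d\xi}{du}=\frac{\varepsilon^2u\beta B}{A},\qquad(t,\xi)|_{u=0}=(\tau,y). \tag{7}$$

This system is smooth through $\varepsilon=0$. Along its solution,

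$$\frac d{du}(P+\varepsilon u\beta)=-A\frac{dt}{du}+\varepsilon\beta=0.$$

Hence $P=-\varepsilon u\beta$, $Q=\varepsilon(1-u)\beta$ and $H\equiv d$ on this arc. For $\varepsilon>0$, time increases along it, and $d\xi/dt=-PB/\beta$.

*Inner arcs.* Following $W_1$ for a time $\ell$ from $(t,\xi)$ changes $H$ by $\ell(Q-\ell S)$. Here $Q$ is evaluated at the starting point, and $S(t,\xi,\ell,\varepsilon)$ is smooth, with value $\kappa/2$ at the base point when $\ell=0$. By the implicit function theorem, $Q=\ell S$ has a unique small solution $\ell$, which is smooth in $(t,\xi,\varepsilon)$. We call the resulting piece of orbit the *inner arc* from $(t,\xi)$.

Since $\ell=Q/S$, this arc changes $\xi$ by $\varepsilon Q\Lambda$, where $\Lambda(t,\xi,\varepsilon)$ is smooth and equals $2v/\kappa$ at the base point. If $Q>0$ initially, then $\ell>0$. By strict concavity, $H$ then stays above its initial level and returns to it with $Q<0$.

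*Definition of $K$ and $c$.* Define a curve $\Gamma_s$ that starts with $\xi=y$ and is constant except on the arcs listed below. Its total change in $\xi$ is $\varepsilon K$.

| Range | Arcs of $\Gamma_s$ | $K$ | $c$ |
|---|---|---|---|
| $s\le0$ | none | $0$ | $d-s$ |
| $0\le s\le1$ | arc (7) up to $u=s$ | $\varepsilon\int_0^s\frac{u\beta B}{A}\,du$ | $d$ |
| $1\le s\le2$ | arc (7) up to $u=2-s$, then an inner arc | $\varepsilon\int_0^{2-s}\frac{u\beta B}{A}\,du+\varepsilon(s-1)\beta\Lambda$ | $d$ |
| $s\ge2$ | inner arc from $(\tau+2-s,y)$ | $Q\Lambda$ | $H(\tau+2-s,y,\varepsilon)$ |

The integrals are taken along (7). The terms $\beta\Lambda$ and $Q\Lambda$ are evaluated at the start of the inner arc. For small $\rho$, all these arcs lie over the interior of $I$.

The formulas agree at $s=0,1,2$, have the stated regularity, and give assertion 2.

*Proof of assertion 1.* Suppose $c=0$. For $s\le0$ we have $H\le d=s\le0$, so $\Gamma_s$ is a solution. For $s>0$, $H$ increases to $0$ on the initial constant piece, vanishes on the sliding arc, and is positive inside the inner arc. The final constant piece starts with $H=0$ and $P\le0$, so $H$ is negative afterwards. Thus $\Gamma_s$ solves (4). Distinct roots give distinct curves, since $s$ can be read from $d$ and the endpoints of the arcs.

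Conversely, take any solution with entry label $y$. Along it, $H<0$ at both ends of $I$, and all zeros of $H$ are close to $t_j$. Two facts follow from (6).

* (i) If $H<0$ and $P\le0$ at some time, then $H$ stays negative.
* (ii) A component of $\{H>0\}$ is an inner arc that starts with $Q>0$ and ends with $Q<0$. After it, $H'\le Q<0$, so $H$ stays negative.

If $H$ has no zero, the solution is $\Gamma_s$ with $s=d<0$. Otherwise let $t^*$ be its first zero. Up to that time $\xi=y$, so $t^*\le\tau$.

If $t^*<\tau$, then $H'\ge P>0$ near $t^*$. By (ii), the solution is $\Gamma_s$ with $s=2+\tau-t^*$, and $c=0$.

If $t^*=\tau$, then $d=0$. Let $[\tau,t']$ be the maximal interval, possibly a point, on which $H=0$. On it $P+\varepsilon u\beta=0$ almost everywhere, so $Q\ge0$ and $\xi'=-PB/\beta$. By uniqueness for this smooth equation, the solution follows (7). It cannot continue beyond $u=1$, where the strictly decreasing function $Q$ vanishes. So $t'=t(u)$ for some $u\in[0,1]$. There are now two cases.

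* If $H$ is never positive, maximality of $t'$ and (i) give $H<0$ after $t'$. The solution is $\Gamma_u$.
* Otherwise $\{H>0\}$ has exactly one component, by (ii). By (i), $H$ is not negative between $\tau$ and this component, so the component starts at $t'$. Then $u<1$, and the solution is $\Gamma_{2-u}$.

This proves the bijection. A root $s<0$ equals $d$, and a root $s>2$ equals $2+\tau-t^*$. Both $d$ and $\tau-t^*$ tend to $0$ as $(y,\varepsilon)\to(a,0)$.

*Proof of assertion 3.* The claims about $c$ follow from the table and $P(\tau,y,\varepsilon)=0$. We turn to $K$, which vanishes for $s\le0$.

For $0\le s\le2$, $K/\varepsilon$ is smooth on each cell, so $\partial_yK=O(\varepsilon)$. For $0<s<1$, the factor $\varepsilon s$ cancels:

$$\partial_\lambda K=\frac{\varepsilon s\beta B/A}{\varepsilon\theta s/2}=v+O(|y-a|+\varepsilon).$$

For $1\le s\le2$, the value of $K/\varepsilon$ at $(y,\varepsilon)=(a,0)$ is

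$$\frac\theta4\big((2-s)^2+4(s-1)\big)v=\frac{\theta s^2}4v.$$

Since $s\ge1$, the same estimate for $\partial_\lambda K$ follows.

For $s=2+r$, we have $Q=\varepsilon\beta+r\tilde\kappa$, with $\tilde\kappa$ smooth and equal to $\kappa$ at $(y,r,\varepsilon)=(a,0,0)$. Hence $\partial_yK=O(r+\varepsilon)$ and $\partial_sK=2v+O(|y-a|+r+\varepsilon)$. Here $d\lambda/ds=2$ and $r\le\lambda$, which gives the claim.

*The case $\nu\cdot v<0$.* Reversing time replaces $B$ by $-B$, exchanges the labels, and preserves $\kappa,\nu,\theta,d$. The case just proved describes all solutions by

$$y=y^++\varepsilon\tilde K(y^+,s,\varepsilon),\qquad\tilde c(y^+,s,\varepsilon)=0,$$

with $-v$ in place of $v$. By contraction, the first equation has a unique solution $y^+(y,s,\varepsilon)$ near $a$. It is continuous, and smooth (or analytic) on each cell by the implicit function theorem.

Set $K=-\tilde K(y^+,s,\varepsilon)$ and $c=\tilde c(y^+,s,\varepsilon)$. Assertions 1 and 2 carry over. So does assertion 3, because $\partial_yy^+=\mathrm{Id}+O(\varepsilon)$ and $\partial_\lambda y^+=O(\varepsilon)$. ∎

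## 5. Proofs of Theorems B and C

**Construction of $G$.** Define the *virtual system* by using the outer field on both sides of $\Sigma$ during each window $I_j$. Near $x=a$ it switches only near the simple zeros of $h(\cdot,a)$. There $h$ is strictly monotone along every solution. So each solution crosses once, at a time depending smoothly on the initial value and on $\varepsilon$.

Put $t_0=0$ and $t_{p+1}=T$. The virtual flow from $t_j$ to $t_{j+1}$ is smooth and is the identity at $\varepsilon=0$. It therefore has the form $y\mapsto y+\varepsilon\pi_j(y,\varepsilon)$, with $\pi_j$ smooth, and analytic for analytic data.

Take $K_j,c_j$ from Lemma 3 and define recursively

$$y_0^+=z,\qquad y_{j+1}=y_j^++\varepsilon\pi_j(y_j^+,\varepsilon),\qquad y_j^+=y_j+\varepsilon K_j(y_j,s_j,\varepsilon).$$

Set

$$G=\Big(\sum_{j=0}^p\pi_j(y_j^+,\varepsilon)+\sum_{j=1}^pK_j(y_j,s_j,\varepsilon),\ \ \big(c_j(y_j,s_j,\varepsilon)\big)_{j=1}^p\Big). \tag{8}$$

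For small $U$ and $\varepsilon_1$, this map has the stated regularity.

**Proof of Theorem B.** (a) Apply Lemma 3 in successive windows. The solutions on $[0,T]$ starting at $z$ correspond bijectively to the $s\in(-\rho,2+\rho)^p$ for which all $c_j$ vanish. For such $s$, the first component of (8) is $(y_{p+1}-z)/\varepsilon=(x(T)-z)/\varepsilon$.

(b) The smooth pieces of $G$ agree on common faces for all $\varepsilon\in[0,\varepsilon_1]$, so their $\varepsilon$-derivatives agree there too. Thus each $G_i$ is continuous. Taylor's theorem on the finitely many compact cells gives $|G-G^{[k]}|\le C_k\varepsilon^{k+1}$. By linear homotopy, $\deg(G,V)=\deg(G^{[k]},V)\ne0$. Now apply (a).

(c) The map $G$ is definable in the structure $\mathbb R_{\rm an}$, which is o-minimal and polynomially bounded [vdD]. We use two standard consequences. A definable family of discrete sets has uniformly bounded finite cardinality. A positive definable function of $\varepsilon>0$ is at least $\varepsilon^k$ near $0$, for some integer $k$. The first fact gives the bound on isolated zeros.

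Let $2r(\varepsilon)>0$ be the minimum of $1$ and of the distances from each isolated zero to the other zeros and to $\partial\Omega$. Let $m_0(\varepsilon)>0$ be the minimum of $1$ and of $|G|$ on the spheres of radius $r(\varepsilon)$ about the isolated zeros. Both functions are definable, so $m_0(\varepsilon)\ge\varepsilon^k$ for some $k$ and all small $\varepsilon$.

On these spheres, $|G^{[k]}|\ge\varepsilon^k-C_k\varepsilon^{k+1}>C_k\varepsilon^{k+1}$ for small $\varepsilon$. The degree of $G^{[k]}$ on each enclosed ball therefore equals the index of its centre. ∎

**Proof of Theorem C.** Use the variables $X=(z-a,\lambda_1,\dots,\lambda_p)$ given by (5).

At $s=0$, the first component of $G$ is the displacement of the virtual system divided by $\varepsilon$. Its value at $(z,\varepsilon)=(a,0)$ is $f(a)=0$. Its derivatives there in $z$ and $\varepsilon$ are $J$ and $b_0$, as in [BBLN]. Indeed, to first order the virtual solution is $z+\varepsilon Y(t)$. Near a simple zero, a variation $\delta x$ lengthens the time spent in $\{h>0\}$ by $\partial_xh\cdot\delta x/|\partial_th|$, which gives the sums in $J$ and $b_0$.

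At $X=0$, the component $c_j$ is the maximum of $\sigma_jh$ over $I_j$ along the virtual solution. This equals $\varepsilon\nu_j\cdot Y(t_j)+O(\varepsilon^2)$. Hence

$$G=L(X)+\varepsilon b+R(X,\varepsilon),\qquad R(0,\varepsilon)=O(\varepsilon^2).$$

All the labels $y_j,y_j^+$ equal $z+O(\varepsilon)$. Their $z$-derivatives are $\mathrm{Id}+O(\varepsilon)$, and their $\lambda$-derivatives are $O(\varepsilon)$. Assertion 3 of Lemma 3 and the chain rule in (8) give

$$|D_XR|\le C(|X|+\varepsilon)$$

off finitely many hyperplanes. Since $R$ is continuous, it has Lipschitz constant at most $C(r+\varepsilon)$ on $\{|X|\le r\}$. In particular, $R=O((|X|+\varepsilon)^2)$.

In both parts of the theorem, $L$ is positively homogeneous and vanishes only at $0$. So $|L(X)|\ge c_0|X|$ for some $c_0>0$. By assertion 1 of Lemma 3, every periodic solution starting in $U'$ has $|X|$ as small as we wish, once $U'$ and $\varepsilon$ are small. The equation $G=0$ then forces $|X|=O(\varepsilon)$.

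Writing $X=\varepsilon Z$, it remains to solve

$$L(Z)+b+\varepsilon^{-1}R(\varepsilon Z,\varepsilon)=0 \tag{9}$$

on a fixed large ball. There the last term and its Lipschitz constant are both $O(\varepsilon)$.

In case (a), the roots of $L+b$ form a compact discrete set, hence a finite one. As $\varepsilon\to0$, solutions of (9) can accumulate only at these roots. Near each root $L$ is linear and invertible, so the contraction principle gives exactly one solution of (9), at distance $O(\varepsilon)$. Thus $z=a+\varepsilon w+O(\varepsilon^2)$ and $\lambda_j=\varepsilon\mu_j+O(\varepsilon^2)$. The types of the solutions follow from (5) and Theorem B(a).

In case (b), $L^{-1}$ is linear on each of finitely many closed convex cones covering $\mathbb R^{n+p}$, so it is Lipschitz. The map $Z\mapsto L^{-1}\big(-b-\varepsilon^{-1}R(\varepsilon Z,\varepsilon)\big)$ is then a contraction of the large ball, and (9) has exactly one solution. ∎
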